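# A short proof of the extension theorem for graphs of group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehner, Lindorfer, Möller and Woess associate a universal group with every graph of group actions. Their main theorem says that acceptable partial isomorphisms of scaffoldings extend, which makes this group unique and universal. We give a short self-contained proof in full generality, including the existence of scaffoldings. The matchings that can join two adjacent bundles of a scaffolding form a double coset, and the scaffolding axioms say that those at a given bundle form a coset transversal. Extending an isomorphism then amounts to rewriting one transversal in terms of another. Edge inversions need no separate argument.

## 1. Previous results and what is new

Universal groups with prescribed local action on a tree were constructed by Burger and Mozes [2, §3.2], by Smith [9], and, for arbitrary local action diagrams, by Reid and Smith [7, §3]. Hamann, Lehner, Miraftab and Rühmann [3, §5] proved an extension result for those of Mohar's tree amalgamations [5] that respect group actions.

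Lehner, Lindorfer, Möller and Woess [4] introduced graphs of group actions as a common generalisation of these constructions and of graphs of groups [1, 8]. Their central result is the full extension property [4, Theorem 5.6], with its consequences of uniqueness and universality [4, Theorems 6.1 and 6.2]. Theirs is the only proof I know. It has three stages.

1. Scaffoldings are built from an augmented base digraph and its Star-covering tree [4, §3].
2. If there are no self-reverse arcs, a partial isomorphism is extended across one edge by locating the image of the new bundle and chasing a diagram of vertex and arc colourings. One checks that injectivity is preserved, applies Zorn's lemma, and proves surjectivity [4, §4].
3. For self-reverse arcs, the construction is modified, and the extension property is reduced to the previous case by subdividing and introducing new vertex groups. The final reduction is given as a sketch [4, §5].

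**What is new here is the proof.** We replace the two adhesion maps of an edge by the single matching they define. Lemma 1 then identifies adhesion sets with cosets of matchings. This has three effects.

* The arc groups, arc colours and inversion agents drop out before any isomorphism is constructed, so stage 3 disappears.
* The one-edge extension becomes the definition of a transversal. One equation, $g_vm_e=m'_{fe}g_w$, gives the image of the new bundle and the map on it. The same equation shows that the resulting global map is bijective.
* Existence requires only that one can complete a transversal, so no auxiliary digraph or covering tree is needed.

Working outwards along a tree is common to this proof and the earlier ones. The matchings play the role of the bonding maps of [3, 5]. The rewriting equation is modelled on the recursion $g\cdot x=y\cdot h$ for bisets in the theory of self-similar groups [6, Chapter 2], although our right actions need not be free.

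Section 2 states the theorem. The whole proof is in Section 3 and uses no cited result. Section 4, which is not needed for the proof, recovers graphs of groups and local action diagrams.

## 2. Definitions and statement

An arc $a$ of a graph has an origin $oa$, a terminus $ta$ and a reverse $\bar a$. We write $a\colon oa\to ta$, and we allow $a=\bar a$. Trees are non-empty, simple, connected graphs without cycles. Maps, including partial bijections, are composed from right to left. We use the axiom of choice and make no finiteness or countability assumption.

A **graph of group actions** $\mathcal G$ [4, Definition 5.1] consists of a connected graph $\Delta$ and the following data.

* For each vertex $u$, a permutation group $G(u)$ on a non-empty set $X(u)$.
* For each arc $a$, a permutation group $H(a)=H(\bar a)$ on a non-empty set $Y(a)=Y(\bar a)$, and an injection $\Phi_a\colon Y(a)\to X(ta)$ satisfying the embedding condition:

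  **(E)** The setwise stabiliser of $\operatorname{im}\Phi_a$ in $G(ta)$ induces on this set exactly the group $\Phi_aH(a)\Phi_a^{-1}$.
* For each arc $a=\bar a$, a permutation $h_a$ of $Y(a)$, the *inversion agent*, which normalises $H(a)$ and satisfies $h_a^2\in H(a)$.

We put $h_a=1$ when $a\ne\bar a$. The $G(ta)$-translates of $\operatorname{im}\Phi_a$ are the *$a$-adhesion sets*.

Let $T$ be a tree and $\pi\colon T\to\Delta$ a graph morphism. For a vertex $v$ of $T$ and an arc $a$ of $\Delta$ with $ta=\pi v$, put
$$E(v,a)=\{e: te=v,\ \pi e=a\}.$$

A **scaffolding** [4, Definitions 2.3 and 5.3] is a graph $\Sigma$ divided into bundles indexed by the vertices and arcs of such a tree. It carries a *legal colouring*, which identifies each bundle with the corresponding set $X(\pi v)$ or $Y(\pi e)$. If we name each vertex and arc by its bundle and its colour, the definition reads as follows.

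The vertices of $\Sigma$ are the pairs $(v,x)$ with $v$ a vertex of $T$ and $x\in X(\pi v)$. For each arc $e\colon w\to v$ of $T$ and each $y\in Y(\pi e)$ there is an arc
$$(e,y)\colon\ (w,\Psi_{\bar e}\,y)\longrightarrow(v,\Psi_e\,y),$$
with reverse $(\bar e,y)$. The maps $\Psi_e\colon Y(\pi e)\to X(\pi v)$ must satisfy two conditions.

* **(S1)** Each edge of $T$ has an orientation $e$ such that, with $a=\pi e$,
$$\Psi_e=\gamma\,\Phi_ah_a,\qquad \Psi_{\bar e}=\delta\,\Phi_{\bar a}\qquad\text{for some }\gamma\in G(ta),\ \delta\in G(oa).$$
* **(S2)** The map $e\mapsto\operatorname{im}\Psi_e$ is a bijection from each $E(v,a)$ onto the set of $a$-adhesion sets.

In the language of [4], (S1) says that both maps are adhesion maps, except that one of them is twisted when $a=\bar a$. The $\Psi_e$ are injective, so $\Sigma$ is a simple graph.

Let $\Sigma'$ be a second scaffolding for $\mathcal G$, whose data we mark with primes. For a subtree $S$ of $T$, let $\Sigma_S$ be the subgraph of $\Sigma$ lying over $S$. A *partial scaffolding isomorphism* is a graph isomorphism $\Sigma_S\to\Sigma'_{S'}$ that preserves bundles and $\pi$. It therefore has the form
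$$(v,x)\longmapsto(fv,\ g_vx),\tag{1}$$
where $f\colon S\to S'$ is an isomorphism with $\pi'f=\pi$, and each *local map* $g_v$ is a permutation of $X(\pi v)$. It is **acceptable** if $g_v\in G(\pi v)$ for all $v$. We omit "partial" when $S=T$ and $S'=T'$.

Local maps multiply under composition, so composites and inverses of acceptable isomorphisms are acceptable. The acceptable automorphisms of $\Sigma$ thus form a subgroup $\mathcal U(\Sigma)$, the **universal group**, of the group $\operatorname{Aut}_{\rm sc}(\Sigma)$ of all scaffolding automorphisms. A subgroup of $\operatorname{Aut}_{\rm sc}(\Sigma)$ is *locally-$\mathcal G$* if some legal colouring of $\Sigma$ makes all its elements acceptable.

**Theorem** (Lehner–Lindorfer–Möller–Woess). *Let $\mathcal G$ be any graph of group actions.*

**(a) Existence.** *$\mathcal G$ has a scaffolding.*

*For any two scaffoldings $\Sigma,\Sigma'$ for $\mathcal G$, the following hold.*

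**(b) Extension.** *Every acceptable partial isomorphism $\Sigma_S\to\Sigma'_{S'}$ extends to an acceptable isomorphism $\Sigma\to\Sigma'$.*

**(c) Uniqueness.** *There is an acceptable isomorphism $F\colon\Sigma\to\Sigma'$, and every such $F$ satisfies $F\,\mathcal U(\Sigma)F^{-1}=\mathcal U(\Sigma')$. Given vertices $v,v'$ with $\pi v=\pi'v'$ and given $g\in G(\pi v)$, one can require $fv=v'$ and $g_v=g$.*

**(d) Universality.** *Every locally-$\mathcal G$ subgroup of $\operatorname{Aut}_{\rm sc}(\Sigma)$ is conjugate in $\operatorname{Aut}_{\rm sc}(\Sigma)$ to a subgroup of $\mathcal U(\Sigma)$.*

## 3. The proof

### Adhesion sets are cosets

For each arc $a$ of $\Delta$, define
$$\mu_a=\Phi_ah_a\Phi_{\bar a}^{-1},\qquad M_a=G(ta)\,\mu_a\,G(oa).$$
The elements of $M_a$ are partial bijections from $X(oa)$ to $X(ta)$. A *coset in $M_a$* is a set $m\,G(oa)$ with $m\in M_a$. The cosets partition $M_a$, and $G(ta)$ permutes them by left multiplication.

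**Lemma 1.** *For every arc $a$:*

1. *$M_{\bar a}^{-1}=M_a$.*
2. *The map $m\,G(oa)\mapsto\operatorname{im}m$ is a bijection from the cosets in $M_a$ onto the $a$-adhesion sets.*

*Proof.* Given $h\in H(a)$, condition (E) for $\bar a$ provides $k\in G(oa)$ with $k\Phi_{\bar a}=\Phi_{\bar a}h$. Equivalently, $h\Phi_{\bar a}^{-1}=\Phi_{\bar a}^{-1}k$. Hence
$$\Phi_a\,c\,\Phi_{\bar a}^{-1}\in\mu_aG(oa)\qquad\text{for all }c\in h_aH(a).\tag{2}$$

For part 1, note that $h_{\bar a}^{-1}=h_a^{-1}\in h_aH(a)$, because $h_a^2\in H(a)$. So $\mu_{\bar a}^{-1}=\Phi_ah_{\bar a}^{-1}\Phi_{\bar a}^{-1}$ lies in $M_a$ by (2). Therefore $M_{\bar a}^{-1}=G(ta)\,\mu_{\bar a}^{-1}\,G(oa)=M_a$.

For part 2, let $g\in G(ta)$. Every element of $g\mu_aG(oa)$ has image $g(\operatorname{im}\Phi_a)$, so the map is well defined and onto. If $g'\in G(ta)$ gives the same image, then $g'\Phi_a=g\Phi_ah$ for some $h\in H(a)$, by (E). Since $h_a$ normalises $H(a)$, we can apply (2) with $c=hh_a$ to get $g'\mu_a\in g\mu_aG(oa)$. ∎

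In a scaffolding, put $m_e=\Psi_e\Psi_{\bar e}^{-1}$. The arcs over $e\colon w\to v$ are then exactly
$$(w,x)\longrightarrow(v,m_ex),\qquad x\in\operatorname{dom}m_e.$$
Consequently, a bijection of the form (1) is a graph isomorphism if and only if
$$g_v\,m_e=m'_{fe}\,g_w\tag{$*$}$$
for every arc $e\colon w\to v$ of $S$.

**Lemma 2.** *Let $\pi\colon T\to\Delta$ be a morphism from a tree. A family $(m_e)$, indexed by the arcs of $T$, comes from a scaffolding if and only if:*

* **(M1)** *$m_e\in M_{\pi e}$ and $m_{\bar e}=m_e^{-1}$ for every arc $e$;*
* **(M2)** *whenever $ta=\pi v$, each coset in $M_a$ contains $m_e$ for exactly one $e\in E(v,a)$.*

*Proof.* The formulas in (S1) give $m_e=\gamma\mu_a\delta^{-1}\in M_a$, and $m_{\bar e}=m_e^{-1}\in M_{\bar a}$ by Lemma 1(1). Conversely, given (M1), orient each edge, write $m_e=\gamma\mu_a\delta^{-1}$, and define $\Psi_e$ and $\Psi_{\bar e}$ by the formulas in (S1). In both directions $\operatorname{im}m_e=\operatorname{im}\Psi_e$ for all arcs, so (S2) is equivalent to (M2) by Lemma 1(2). ∎

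### Proof of the Theorem

**(a)** We grow $T$ level by level, starting from one vertex over any vertex of $\Delta$. Let $v$ be in the newest level. For each $a$ with $ta=\pi v$, and each coset in $M_a$ not yet represented by an arc of $E(v,a)$, choose an element $m$ of that coset. Attach a new vertex $w$ over $oa$ by an arc $e\colon w\to v$ over $a$ and its reverse over $\bar a$. Put $m_e=m$ and $m_{\bar e}=m^{-1}$.

The union of the levels is a tree, and (M1) holds by Lemma 1(1). A vertex has at most one incoming arc before it is processed, and processing supplies exactly the missing cosets. So (M2) holds, and Lemma 2 gives a scaffolding.

**(b)** We are given $f$ and $(g_v)$ on $S$, satisfying $(*)$. We extend them by induction on the distance from $S$, keeping $\pi'f=\pi$.

For $w\notin S$, let $e\colon w\to v$ be the first arc of the path from $w$ to $S$, and put $a=\pi e$. By induction, $fv$ and $g_v$ are already defined. Since $g_vm_e\in M_a$, condition (M2) in $\Sigma'$ lets us write
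$$g_vm_e=m'_{e'}\,g\qquad\text{with }e'\in E'(fv,a),\ g\in G(oa).$$
Set $fe=e'$, $f\bar e=\overline{e'}$, $fw=oe'$ and $g_w=g$. Then $(*)$ holds for $e$, and taking inverses gives it for $\bar e$. Each edge outside $S$ is treated exactly once. We obtain a graph morphism $f\colon T\to T'$ and elements $g_v\in G(\pi v)$ satisfying $(*)$ on every arc.

It remains to see that $f$ is bijective. By (M2), both $E(v,a)$ and $E'(fv,a)$ index the cosets in $M_a$. By $(*)$, the map $f$ between them corresponds to left multiplication by $g_v$, which permutes these cosets. So $f$ maps the arcs into $v$ bijectively onto the arcs into $fv$, for every $v$.

Such a map of trees is an isomorphism. It is onto because its image is closed under taking neighbours. It is injective because it sends a path of positive length to a walk without backtracking, whose ends in a tree are distinct. Thus (1) defines the required extension.

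**(c)** Given $v$, $v'$ and $g$, apply (b) to the map $(v,x)\mapsto(v',gx)$ with $S=\{v\}$. A vertex $v'$ with $\pi'v'=\pi v$ always exists: by (M2) the image of $\pi'$ is closed under taking neighbours, and $\Delta$ is connected. The conjugation statement holds because composites and inverses of acceptable isomorphisms are acceptable.

**(d)** Let $L$ be locally-$\mathcal G$. Let $\Sigma'$ be $\Sigma$ with a legal colouring that witnesses this, so that $L\le\mathcal U(\Sigma')$. Take $F$ from (c). The two scaffoldings have the same graph, bundles and map $\pi$, so $F\in\operatorname{Aut}_{\rm sc}(\Sigma)$. Moreover $F^{-1}LF\le\mathcal U(\Sigma)$. ∎

## 4. Complements

The same description lists all extensions. It also recovers the two classical theories treated in [4, Theorem 8.2 and Proposition 9.8].

### All extensions

The following is a global form of [4, Remark 4.4].

**Proposition 3.** *In part (b), for $w\notin S$ let $e$ be the arc from $w$ towards $S$, and let $K_w$ be the pointwise stabiliser in $G(\pi w)$ of the adhesion set $\operatorname{dom}m_e$. The acceptable extensions are in bijection with $\prod_{w\notin S}K_w$.*

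*Proof.* Every acceptable extension satisfies $(*)$, so it arises from the induction in (b). At each step, $e'$ is forced by (M2). If $g$ is one solution of $g_vm_e=m'_{e'}g$, then $gk$ is another exactly when $m_ek=m_e$, that is, when $k\in K_w$. Fix in advance one solution of each solvable equation of this form. A run of the induction is then the same as a choice of one element of each $K_w$. ∎

### Graphs of groups

A graph of groups consists of a connected graph $\Delta$ without self-reverse arcs, groups $G(u)$ and $H(a)=H(\bar a)$, and monomorphisms $\theta_a\colon H(a)\to G(ta)$. Let every group act on itself by left multiplication and put $\Phi_a=\theta_a$. This gives a graph of group actions, whose $a$-adhesion sets are the left cosets of $\theta_a(H(a))$.

We recall the fundamental group and its tree ([8, §I.5], [1, §1]). Let $P$ be the quotient of the free product of the $G(u)$ and the free group on letters $s_a$ by the relations
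$$s_{\bar a}=s_a^{-1},\qquad \theta_a(h)\,s_a=s_a\,\theta_{\bar a}(h).$$
Fix a vertex $r$. Let $P_u$ be the set of products $g_0s_{a_1}g_1\cdots s_{a_n}g_n$ with $a_i\colon u_i\to u_{i-1}$, $g_i\in G(u_i)$, $u_0=r$ and $u_n=u$. The *fundamental group* is $P_r$.

We use the standard facts that each $G(u)$ embeds in $P$ and that the following graph $T$ is a tree, the *Bass–Serre tree*. Its vertices over $u$ are the cosets $pG(u)$ with $p\in P_u$. Its arcs over $a$ are the cosets
$$q\,\theta_a(H(a))\colon\ qs_aG(oa)\longrightarrow qG(ta),\qquad q\in P_{ta}.$$
The group $P_r$ acts on $T$ by left multiplication.

**Proposition 4.** *The universal group, with its action on its tree, is isomorphic to $P_r$ acting on $T$.*

*Proof.* Let $\Sigma$ have vertex set $\bigsqcup_uP_u$, with an arc $qs_a\to q$ for every $a$ and every $q\in P_{ta}$. Choose a representative $p_v$ of each vertex coset $v$, and give $p_vx$ the name $(v,x)$.

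For an arc $e=q\,\theta_a(H(a))\colon w\to v$, write $q=p_v\gamma$ and $qs_a=p_w\delta$. The arcs of $\Sigma$ over $e$ are
$$(w,\delta\,\theta_{\bar a}(h))\longrightarrow(v,\gamma\,\theta_a(h)),\qquad h\in H(a),$$
so $m_e=\gamma\mu_a\delta^{-1}$. As $e$ runs through $E(v,a)$, the images $\gamma\,\theta_a(H(a))$ run once through the $a$-adhesion sets. By Lemmas 1 and 2, $\Sigma$ is a scaffolding with tree $T$.

Left multiplication by $z\in P_r$ has local maps $p_{zv}^{-1}zp_v\in G(\pi v)$. This embeds $P_r$ in $\mathcal U(\Sigma)$ as a subgroup transitive on the vertices of $\Sigma$ over $r$. An element of $\mathcal U(\Sigma)$ fixing one such vertex fixes its bundle pointwise, because the local action is regular. It is then the identity by Proposition 3, since every $K_w$ is trivial. Hence $\mathcal U(\Sigma)=P_r$. ∎

### Local action diagrams

As in [4], we use incoming arcs and do not require the local groups to be closed. A *local action diagram* [7] consists of a connected graph $\Delta$, a non-empty set $O_a$ for each arc, and for each vertex $u$ a permutation group $A(u)$ on $\bigsqcup_{ta=u}O_a$ whose orbits are the sets $O_a$.

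Take a tree $T$ over $\Delta$ with an arc colouring $c$ that maps each $E(v,a)$ bijectively onto $O_a$. The universal group of the diagram consists of the $\pi$-preserving automorphisms $f$ of $T$ such that, at every vertex $v$, the permutation $c(e)\mapsto c(fe)$, for $te=v$, lies in $A(\pi v)$.

**Proposition 5.** *The universal groups of local action diagrams are exactly the groups induced on $T$ by the universal groups of graphs of group actions in which every $Y(a)$ is a single point.*

*Proof.* Given such a graph of group actions, let $O_a$ be the $G(ta)$-orbit of the point in $\operatorname{im}\Phi_a$. Let $A(u)$ be the group induced by $G(u)$ on $\bigsqcup_{ta=u}O_a$. Every diagram arises in this way: take $G(u)=A(u)$ acting on this disjoint union (or on one point, if $\Delta$ has no arcs), and let $\Phi_a$ select a point of $O_a$.

Now $M_a$ consists of all maps from one point of $O_{\bar a}$ to one point of $O_a$. So the families satisfying (M1) and (M2) correspond exactly to the colourings $c$, through $m_e\colon c(\bar e)\mapsto c(e)$. The equations $(*)$ say that $g_{te}\,c(e)=c(fe)$ for all arcs $e$. They have a solution with every $g_v\in G(\pi v)$ exactly when $f$ belongs to the universal group of the diagram. ∎
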